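# Derandomization Beyond Polynomial Mixing: Laplacian Systems with Arbitrary Weights in Logarithmic Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Laplacian systems of undirected graphs, and of Eulerian directed graphs, can be solved to inverse-polynomial relative error in deterministic space $O(\log n)$ when the edge weights are arbitrary positive rationals written in binary. The condition number and the mixing time may be exponential. The $O(\log n\log\log n)$-space solver of Murtagh, Reingold, Sidford, and Vadhan (FOCS 2017) needs polynomially bounded weights. So does the logspace solver that follows from the recent proof of $\mathbf L=\mathbf{BPL}$ (OpenAI, 2026). For binary weights, the best previous bound we know of is $O(\log^2 n)$.

Our algorithm reduces the problem to random walks of polynomial length and then applies that derandomization. We prove that some such derandomization is necessary, and that our dependence on the error cannot be improved without improving Savitch's theorem.

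## 1 Introduction

### 1.1 Laplacian Systems and L = BPL

Murtagh, Reingold, Sidford, and Vadhan [MRSV17] showed how to solve $Lx=b$ to relative error $\epsilon$ in deterministic space $O(\log n\cdot\log\log(n/\epsilon))$. Here $n$ is the input length and $L$ is the Laplacian of an undirected multigraph given as an edge list. In effect, the weights are written in unary. Ahmadinejad et al. [AKM+20] extended the result to Eulerian multigraphs. They also showed that reducing an inverse-polynomial error to $n^{-k}$ costs space $O(\log n\log k)$.

A recent preprint of OpenAI [Ope26] proves $\mathbf L=\mathbf{BPL}$, in a form that approximates acceptance probabilities. Combine it with the randomized solver of Doron, Le Gall, and Ta-Shma [DLT17] and the error reduction of [AKM+20]. The result is a solver for multigraphs that uses space $O(\log n\cdot\log(2+\log_n(1/\epsilon)))$. We regard this bound as known and take it as our starting point.

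### 1.2 Our Work

All of these solvers rely on the fact that a multigraph of polynomial size has polynomial condition number. This fails when weights are written in binary. A single edge of weight $2^n$ can trap a random walk for exponentially many steps. Thus $\mathbf L=\mathbf{BPL}$ does not apply directly, and we know of no earlier randomized logspace algorithm for such graphs.

We remove the restriction on the weights at no cost in space. As a consequence, every linear system that is diagonally dominant by both rows and columns can be approximately solved in logspace, whatever its condition number. We can also estimate the transition probabilities of a reversible continuous-time Markov chain after exponentially long times.

### 1.3 Solvers for weighted graphs

The closest earlier result is that of Doron, Murtagh, Vadhan, and Zuckerman [DMVZ20, Appendix B]. They extend [MRSV17] to weighted graphs by rounding to a multigraph of size $\mathrm{poly}(n\cdot w_{\max}/w_{\min})$. The space therefore grows with $\log(w_{\max}/w_{\min})$, which can be linear in $n$. Using [Ope26] on the rounded graph does not remove this term. Exact linear algebra handles all weights in space $O(\log^2 n)$ [Csa76, BCP83].

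Two of our ingredients have precedents outside space complexity. Time-efficient algorithms cope with large weights by working scale by scale and contracting much heavier edges [ST11, Section 10.2], [CKP+17]. In numerical analysis, Vavasis [Vav94] obtained error bounds independent of the weights by choosing a basis greedily by weight. For graphs, that basis is a maximum spanning tree.

### 1.4 Main Result

Write $L^+$ for the pseudoinverse of $L$, and $\|x\|_L=\sqrt{x^\top Lx}$.

**Theorem 1.1.** *There is a deterministic algorithm with the following behavior. Its input is an undirected or Eulerian graph on a vertex set $V$ with positive rational weights in binary, a rational vector $b$ in the image of the Laplacian $L$, and a rational $\epsilon\in(0,1)$. It outputs $x\in\mathbb Q^V$ such that, for $x^*=L^+b$,*

$$\|x-x^*\|_2\le\epsilon\|x^*\|_2,\tag{1}$$
$$\|x-x^*\|_L\le\epsilon\|x^*\|_L,\tag{2}$$
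$$\|Lx-b\|_2\le\epsilon\|b\|_2.\tag{3}$$

*On inputs of bitlength $n$ it uses space*

$$O\Big(\log n+\log|V|\cdot\log\big(2+\log_n(1/\epsilon)\big)\Big).\tag{4}$$

For $\epsilon=1/\mathrm{poly}(n)$ the space is $O(\log n)$, so the running time is polynomial. With unary weights, the three guarantees are equivalent up to polynomial factors in $\epsilon$. With binary weights, converting one into another can lose an exponential factor.

The proof uses [Ope26] only as a black box for estimating random walks (Corollary 6.2). If the algorithm of Saks and Zhou [SZ99] is used instead, the first term of (4) becomes $\log^{3/2}n$. For guarantee (2) we can do better without [Ope26], and match the bound of [MRSV17] for all weights.

**Theorem 1.2** (independent of [Ope26]). *For undirected graphs with binary weights, guarantee (2) can be achieved in deterministic space $O(\log n\cdot\log\log(n/\epsilon))$.*

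Our last theorem explains why Theorem 1.1 needs a general derandomization, and why its dependence on $\epsilon$ is hard to improve.

**Theorem 1.3.**

1. *Achieving (1) with $\epsilon=1/100$ on undirected graphs with binary weights is hard for promise-$\mathbf{BPL}$, under logspace reductions that make one query.*
2. *Let $k(n)\le n$ be an integer function that tends to infinity and is computable in space $O(\log n)$. Suppose (1) can be achieved with $\epsilon=n^{-k(n)}$ in space $o(\log n\cdot\log k(n))$, for unweighted undirected multigraphs and right-hand sides padded to length $n$. Then directed $s$-$t$ connectivity can be decided in space $o(\log^2 n)$.*

### 1.5 Techniques

We first estimate where a random walk enters a set $U$ of terminals. Contracting all edges above a fixed threshold does not work, because the answer may depend on polynomially many scales of weights. Treating the scales one after another would cost $\Theta(\log n)$ space for each.

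Instead, each vertex gets its own threshold, determined by its bottleneck capacity to $U$. We contract, all at once, the edges that exceed this capacity by a large polynomial factor. The contracted walk reaches $U$ in polynomial expected time. Moreover, the current through a contracted cluster is at most a polynomial multiple of its bottleneck capacity. The heavy edges inside the cluster can carry this current with a very small drop in potential, so the hitting probabilities barely change.

This gives additive estimates of probabilities, which we must turn into relative estimates of solutions. We describe a vector by its differences along a maximum spanning tree. If tree edges $e,f$ have weights $c_e,c_f$, then in these coordinates the $(e,f)$ entry of $L$ has magnitude at most $|V|^2\min(c_e,c_f)$. The $(e,f)$ entry of the inverse has magnitude at most $1/\max(c_e,c_f)$.

We estimate each entry of the inverse by a walk whose terminals are the endpoints of the *heavier* of the two edges. The error is then small compared with $1/\max(c_e,c_f)$. The minimum and the maximum offset each other in Richardson iteration, which converges in all three norms at a rate independent of the weights.

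## 2 Preliminaries

### 2.1 Weighted Laplacians

A graph on $N=|V|$ vertices is given by weights $w(u,v)\ge0$ on ordered pairs. We take $w(u,u)=0$, since loops do not affect the Laplacian. Let $d(u)=\sum_v w(u,v)$. The graph is *Eulerian* if also $d(u)=\sum_v w(v,u)$ for every $u$. Undirected graphs, for which $w$ is symmetric, are a special case. The *Laplacian* is defined by

$$(Lx)(u)=\sum_v w(u,v)\,\big(x(u)-x(v)\big).$$

For an Eulerian graph, $L^\top$ is the Laplacian of the reversed graph. Hence $L\mathbf 1=L^\top\mathbf 1=0$.

The *conductance* of a pair is $c(u,v)=(w(u,v)+w(v,u))/2$. An *edge* is an unordered pair of positive conductance, and paths and connectivity refer to edges. We write $w(S,S')$ and $c(S,S')$ for sums over $S\times S'$, and $\bar S=V\setminus S$. Indicator vectors are denoted $\mathbf 1_S$, and $\chi_{uv}=\mathbf 1_u-\mathbf 1_v$. For an edge $e=\{u,v\}$ with a chosen orientation, we write $c_e$ and $\chi_e$.

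**Proposition 2.1.** *In an Eulerian graph, for all $x\in\mathbb R^V$, $S\subseteq V$ and $t\in\mathbb R$,*

$$w(S,\bar S)=w(\bar S,S)=c(S,\bar S),\tag{5}$$
$$x^\top Lx=\sum_{\{u,v\}}c(u,v)\,\big(x(u)-x(v)\big)^2,\tag{6}$$
$$\mathbf 1_S^\top Lx=\sum_{p\in S,\;q\notin S}\Big[w(q,p)\big(x(p)-t\big)+w(p,q)\big(t-x(q)\big)\Big].\tag{7}$$

These standard identities are verified in Appendix A.

### 2.2 Pseudoinverses and hitting probabilities

From here through Section 6, graphs are connected and Eulerian, with $N\ge2$. By (5) they are strongly connected. By (6), the kernels of $L$ and $L^\top$ are spanned by $\mathbf 1$. Therefore $LL^+=L^+L=\Pi$, the orthogonal projection onto $\mathbf 1^\perp$.

The random walk moves from $u$ to $v$ with probability $w(u,v)/d(u)$. Let $U\subseteq V$ be a nonempty set of *terminals*, and let $s\in U$. The *hitting vector* $h$ of $(U,s)$ records, for each starting vertex, the probability that the first terminal visited is $s$. It takes values in $[0,1]$, equals $\mathbf 1_s$ on $U$, and satisfies $Lh=0$ outside $U$.

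By (6), the principal submatrix of $L$ on $\bar U$ is invertible. Let $\Gamma_U$ be its inverse, padded with zeros to a $V\times V$ matrix. Then $\Gamma_U\rho$ is the unique vector $z$ that vanishes on $U$ and satisfies $Lz=\rho$ outside $U$. A walk from $u$ visits $v\notin U$ an expected $\Gamma_U(u,v)\,d(v)$ times before reaching $U$.

**Proposition 2.2.** *Let $u\ne v$, let $h$ be the hitting vector of $(\{u,v\},u)$, and let $\gamma=h^\top Lh>0$. Then*

$$Lh=\gamma\chi_{uv},\qquad L^+\chi_{uv}=\Pi h/\gamma,\qquad \gamma\ge c(u,v).$$

*Consequently, any two edges $e,f$ satisfy*

$$|\chi_e^\top L^+\chi_f|\le 1/\max(c_e,c_f).\tag{8}$$

*Proof.* The vector $Lh$ is supported on $\{u,v\}$ and sums to zero, so it is a multiple of $\chi_{uv}$. Multiplying by $h^\top$ shows that the multiple is $\gamma$. Applying $L^+$ gives the second identity, and (6) gives the inequality.

Since $h$ takes values in $[0,1]$, we obtain $|\chi_e^\top L^+\chi_f|\le1/c_f$. The same argument in the reversed graph gives the bound $1/c_e$. ∎

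## 3 Main Theorem and Approach

Our solver is a linear map, which we compute explicitly.

**Theorem 3.1.** *Given a connected Eulerian graph with binary weights and $\epsilon\in(0,1)$, one can compute in deterministic space (4) a rational matrix $\tilde L^+=\Pi\tilde L^+\Pi$ such that $x=\tilde L^+b$ satisfies (1)–(3) for every $b\perp\mathbf 1$.*

For undirected graphs this also gives a spectral approximation, as in [MRSV17, Theorem 3.1]. Indeed, by (2) and Cauchy–Schwarz,

$$|b^\top(\tilde L^+-L^+)b|=|x^{*\top}L(x-x^*)|\le\epsilon\, b^\top L^+b .$$

So the symmetric part of $\tilde L^+$ lies between $(1-\epsilon)L^+$ and $(1+\epsilon)L^+$.

Section 4 shows that a certain entrywise approximation of the inverse can be boosted to any precision. Section 5 shows that hitting vectors can be approximated by short walks. Section 6 uses hitting vectors to compute the entrywise approximation in logspace.

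## 4 Approximating the pseudoinverse in tree coordinates

Let $T$ be a maximum spanning tree for the conductances, with root $r$. For $e\in T$, let $S_e$ be the component of $T-e$ that does not contain $r$. Orient $e$ so that $\chi_e^\top\mathbf 1_{S_e}=1$. By maximality, every edge leaving $S_e$ has conductance at most $c_e$. There are at most $N^2/4$ such edges, so

$$\|L\mathbf 1_{S_e}\|_1=\|L^\top\mathbf 1_{S_e}\|_1=2\,c(S_e,\bar S_e)\le N^2c_e.\tag{9}$$

Let $B$ and $C$ be the $V\times T$ matrices with columns $\chi_e$ and $\mathbf 1_{S_e}$, respectively. Then $B^\top C=I$. Telescoping along paths to the root gives $CB^\top x=x-x(r)\mathbf 1$, and hence $LCB^\top=L$. Define

$$K=C^\top LC.$$

**Lemma 4.1.** *We have $K^{-1}=B^\top L^+B$. For all $e,f\in T$,*

$$|K_{ef}|\le N^2\min(c_e,c_f),\qquad |(K^{-1})_{ef}|\le1/\max(c_e,c_f).$$

*Proof.* We compute $KB^\top L^+B=C^\top LL^+B=C^\top B=I$. The two bounds follow from (9) and (8). ∎

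For $\alpha\in[0,1]$ and $y\in\mathbb R^T$, define the norm

$$|y|_\alpha=\max_{e\in T}c_e^{\alpha}\,|y_e|.$$

The values $\alpha=0,\frac12,1$ correspond to our three guarantees.

**Lemma 4.2.** *If $x\perp\mathbf 1$ and $y=B^\top x$, then*

$$\tfrac12|y|_0\le\|x\|_2\le N^2|y|_0,$$
$$|y|_{1/2}\le\|x\|_L\le N^2|y|_{1/2},$$
$$N^{-2}|y|_1\le\|Lx\|_2\le N^3|y|_1.$$

*Proof.* For the first line, $|y_e|\le2\|x\|_2$. Also $x=\Pi Cy$, and every entry of $Cy$ has magnitude at most $N|y|_0$.

In the second line, the lower bound follows from (6). For the upper bound, Lemma 4.1 gives

$$\|x\|_L^2=y^\top Ky\le\sum_{e,f}N^2\sqrt{c_ec_f}\,|y_e||y_f|\le N^4|y|_{1/2}^2.$$

For the third line, $Lx=\sum_e y_eL\mathbf 1_{S_e}$, so (9) gives the upper bound. Finally, $y=K^{-1}C^\top Lx$, so Lemma 4.1 gives $c_e|y_e|\le\sum_f|\mathbf 1_{S_f}^\top Lx|\le N^2\|Lx\|_2$. ∎

**Definition 4.3.** A $T\times T$ matrix $Z$ is *$(\eta,\alpha)$-accurate* if, for all $e,f\in T$,

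$$|Z_{ef}-(K^{-1})_{ef}|\le\frac{\eta}{c_e^{\alpha}\,c_f^{1-\alpha}}.$$

The next theorem is preconditioned Richardson iteration, analyzed in the norm $|\cdot|_\alpha$.

**Theorem 4.4.** *Let $Z$ be $(\eta,\alpha)$-accurate, and suppose $N^5(N^4\eta)^k\le\epsilon$. Put $E=I-ZK$ and*

$$\tilde L^+=\Pi\,C\Big(\sum_{i=0}^{k-1}E^i\Big)Z\,C^\top\Pi.\tag{10}$$

*For every $b\perp\mathbf 1$, the vector $x=\tilde L^+b$ satisfies (1) if $\alpha=0$, (2) if $\alpha=\frac12$, and (3) if $\alpha=1$.*

*Proof.* We have $E=(K^{-1}-Z)K$. Lemma 4.1 gives $|K_{gf}|\le N^2c_g^{1-\alpha}c_f^{\alpha}$. Therefore

$$|E_{ef}|\le\sum_{g\in T}\frac{\eta}{c_e^\alpha c_g^{1-\alpha}}\cdot N^2c_g^{1-\alpha}c_f^\alpha\le N^3\eta\,\frac{c_f^\alpha}{c_e^\alpha}.$$

It follows that $|Ey|_\alpha\le N^4\eta\,|y|_\alpha$ for every $y$.

Let $y^*=B^\top x^*$. Then $C^\top b=C^\top Lx^*=Ky^*$. Since $B^\top\Pi C=I$,

$$B^\top x=\sum_{i<k}E^i(I-E)y^*=y^*-E^ky^*.$$

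Hence $|B^\top(x-x^*)|_\alpha\le\epsilon N^{-5}|B^\top x^*|_\alpha$. Now apply Lemma 4.2 to $x-x^*$ and to $x^*$. In each line of that lemma, the ratio of the two constants is at most $N^5$. ∎

## 5 Bottleneck Contraction

Fix a nonempty terminal set $U$ and a number $M\ge1$.

**Definition 5.1.** The *bottleneck* $\beta(u)$ of a vertex $u\notin U$ is the largest $\theta$ such that some path from $u$ to $U$ has all its conductances at least $\theta$. On $U$ we set $\beta=\infty$. An edge $\{u,v\}$ is *heavy* if

$$c(u,v)>M\cdot\min(\beta(u),\beta(v)).$$

The *clusters* are the connected components of the graph on $V$ formed by the heavy edges. The *contracted graph* $G'$ has the clusters as its vertices, with weight $w(A,A')$ from a cluster $A$ to a different cluster $A'$.

The graph $G'$ is connected, and it is Eulerian by (5).

Every edge satisfies $\beta(v)\ge\min(c(u,v),\beta(u))$, and likewise with $u$ and $v$ exchanged. Together these inequalities give

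$$c(u,v)>\beta(u)\quad\Longrightarrow\quad\beta(v)=\beta(u).\tag{11}$$

So $\beta$ takes a single value $\beta(A)$ on each cluster $A$. Each terminal is a cluster by itself, and we regard $U$ as a set of vertices of $G'$ as well.

We need two estimates that hold in every connected Eulerian graph. The first bounds the potential created by sending a unit of current between the endpoints of an edge.

**Lemma 5.2.** *For every edge $\{u,v\}$, we have $\|\Gamma_U\chi_{uv}\|_\infty\le1/c(u,v)$.*

*Proof.* Let $z=\Gamma_U\chi_{uv}$, and assume $z\ne0$. Exchanging $u$ and $v$ negates $z$, so we may assume $\|z\|_\infty=\max_p z(p)$.

For $0\le t<\|z\|_\infty$, the set $S=\{p:z(p)>t\}$ is nonempty and disjoint from $U$. Every term of (7), applied to $z$, is nonnegative. Some term is positive because $w(\bar S,S)>0$. Thus

$$\mathbf 1_S^\top\chi_{uv}=\mathbf 1_S^\top Lz>0,$$

which means that $u\in S$ and $v\notin S$. Taking $t=0$ gives $z(v)\le0$. Letting $t$ approach $\|z\|_\infty$ gives $z(u)=\|z\|_\infty$.

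Since $z$ vanishes on $U$, identity (6) yields

$$z(u)-z(v)=z^\top Lz\ge c(u,v)\big(z(u)-z(v)\big)^2.$$

Hence $\|z\|_\infty\le z(u)-z(v)\le1/c(u,v)$. ∎

The second estimate bounds the current inside a region by the conductance of its boundary, however heavy the interior edges are.

**Lemma 5.3.** *Suppose $h\in[0,1]^V$ and $Lh=0$ on $X\subseteq V$. Then for all $u,v\in X$,*

$$c(u,v)\,|h(u)-h(v)|\le c(X,\bar X).$$

*Proof.* We may assume $h(u)>h(v)$. Apply (7) to $h$ with $t=(h(u)+h(v))/2$ and $S=\{p\in X:h(p)>t\}$. The left side is zero.

The terms with $q\in X$ are nonnegative, and the term $(p,q)=(u,v)$ equals $c(u,v)(h(u)-h(v))$. A term with $q\notin X$ is at least $-w(p,q)$. These last terms therefore sum to at least $-w(X,\bar X)=-c(X,\bar X)$. ∎

**Theorem 5.4.** *Let $s\in U$. Let $h$ and $h'$ be the hitting vectors of $(U,s)$ in $G$ and $G'$.*

1. *From any start, the walk on $G'$ reaches $U$ in at most $MN^4$ expected steps.*
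2. *For every cluster $A$ and every $u\in A$, we have $|h(u)-h'(A)|\le N^5/M$.*

*Proof.* **Part 1.** Let $A$ be a nonterminal cluster. No edge leaving $A$ is heavy, so the degree of $A$ in $G'$ is

$$w(A,\bar A)=c(A,\bar A)\le N^2M\beta(A).$$

By the definition of $\beta$, the graph $G'$ contains a path from $A$ to a terminal with fewer than $N$ edges, each of conductance at least $\beta(A)$. Outside $U$, the vector $\mathbf 1_A$ on $G'$ equals the sum of the vectors $\chi_e$ along this path. Lemma 5.2, applied in $G'$, gives $\|\Gamma'_U\mathbf 1_A\|_\infty\le N/\beta(A)$.

Multiplying the two bounds shows that the expected number of visits to $A$ is at most $MN^3$. There are at most $N$ clusters.

**Part 2.** Define $g\in\mathbb R^V$ by $g(u)=h'(A)$ for $u\in A$. Let $\rho=Lg$, and let $\rho_A$ agree with $\rho$ on $A$ and vanish elsewhere. The vector $g-h$ vanishes on $U$, and $L(g-h)=\rho$ outside $U$. Therefore

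$$g-h=\sum_{A\text{ nonterminal}}\Gamma_U\rho_A.\tag{12}$$

Fix a nonterminal cluster $A$ and write $\beta=\beta(A)$. Since $g$ is constant on clusters,

$$\sum_{u\in A}\rho(u)=\sum_{A'\ne A}w(A,A')\big(h'(A)-h'(A')\big)=0,\tag{13}$$
$$\|\rho_A\|_1\le\sum_{A'\ne A}w(A,A')\,\big|h'(A)-h'(A')\big|.\tag{14}$$

Let $X$ be the set of vertices reachable from $A$ along edges of conductance greater than $\beta$. By (11), every vertex of $X$ has bottleneck $\beta$. Hence $X$ contains no terminal. A heavy edge that touches $X$ has conductance greater than $M\beta\ge\beta$, so $X$ is a union of clusters. Every edge leaving $X$ has conductance at most $\beta$, so $c(X,\bar X)\le N^2\beta/4$.

We now bound each term of (14).

- If $A'\subseteq X$, apply Lemma 5.3 to $h'$ and the clusters inside $X$. Since $w(A,A')\le2c(A,A')$, the term is at most $2c(X,\bar X)$.
- If $A'\not\subseteq X$, the term is at most $w(X,\bar X)=c(X,\bar X)$.

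It follows that $\|\rho_A\|_1\le N^3\beta$.

Fix $u_0\in A$. By (13), $\rho_A=\sum_{u\in A}\rho(u)\chi_{uu_0}$. Each $\chi_{uu_0}$ is a sum of fewer than $N$ vectors $\chi_e$, where the $e$ are heavy edges inside $A$. These edges have $c_e>M\beta$, so Lemma 5.2 gives

$$\|\Gamma_U\rho_A\|_\infty\le N^3\beta\cdot\frac{N}{M\beta}=\frac{N^4}{M}.$$

Summing over the clusters in (12) completes the proof. ∎

## 6 Space complexity

### 6.1 Model and known algorithms

We count only work space. The input is read-only and the output is write-only. We use three standard facts.

- **Composition.** When algorithms with polynomially long outputs are composed, their space bounds add, with $O(\log n)$ overhead per stage.
- **Arithmetic.** Iterated sums and products of binary integers, division, and conversion to and from Chinese remainder representation are in logspace [HAB02]. Hence so are comparisons, iterated sums and iterated products of rationals, and the product of two rational matrices.
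- **Connectivity.** Undirected connectivity is in logspace [Rei08].

The tree $T$ and the sets $S_e$ are computable in logspace, as in [NT95]. Order the edges by decreasing conductance, breaking ties by name. An edge belongs to $T$ exactly when the earlier edges do not connect its endpoints.

We use the following form of $\mathbf L=\mathbf{BPL}$.

**Theorem 6.1** ([Ope26], acceptance-probability approximation). *Fix a randomized machine with polynomial worst-case running time and logarithmic work space. There is a deterministic algorithm that, given an input of length $n$ and $q\ge1$ in unary, approximates the machine's acceptance probability to within $2^{-q}$ in space $O(\log n+q)$.*

**Corollary 6.2.** *Given a rational stochastic matrix $P$, and integers $t$ and $1/\delta$ in unary, one can approximate every entry of $P^t$ to within $\delta$ in logspace.*

*Proof.* Let $P$ have dimension $m$, and set $\ell=\lceil\log_2(2mt/\delta)\rceil$. To take a step from $u$, a randomized machine draws $j\in\{1,\dots,2^\ell\}$ uniformly. It moves to the first $v$ with $\sum_{v'\le v}P(u,v')\ge j/2^\ell$.

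Each transition probability is correct to within $2^{-\ell}$. After $t$ steps, the probability of being at any given state is correct to within $tm2^{-\ell}\le\delta/2$. Apply Theorem 6.1 with error at most $\delta/2$. ∎

### 6.2 A first approximation of the inverse

**Proposition 6.3.** *Given a graph with binary weights, terminals $U$, a vertex $s\in U$, and an integer $1/\delta$ in unary, one can approximate every entry of the hitting vector of $(U,s)$ to within $\delta$ in logspace.*

*Proof.* Set $M=3N^5/\delta$. Each finite bottleneck is the conductance of some edge, so it can be found by connectivity tests. The clusters and the graph $G'$ are therefore computable in logspace.

Let $P$ be the transition matrix of $G'$ with the terminals made absorbing, and let $t=3MN^4/\delta$. By Theorem 5.4(1) and Markov's inequality, $|P^t(A,s)-h'(A)|\le\delta/3$. By Theorem 5.4(2), $|h'(A)-h(u)|\le\delta/3$ for $u\in A$. Estimate $P^t$ to within $\delta/3$ by Corollary 6.2. ∎

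**Proposition 6.4.** *Given a graph with binary weights and an integer $1/\eta$ in unary, one can compute in logspace a single matrix $Z$ that is $(\eta,\alpha)$-accurate for every $\alpha\in[0,1]$.*

*Proof.* It suffices to estimate $(K^{-1})_{ef}$ to within $\eta/\max(c_e,c_f)$. Reversing the graph preserves $T$ and transposes $K$. We may therefore assume $c_f\ge c_e$.

Write $\chi_f=\chi_{uv}$, and let $h$ and $\gamma$ be as in Proposition 2.2. Then

$$(K^{-1})_{ef}=\frac{\chi_e^\top h}{\gamma},\qquad \gamma=\mathbf 1_{S_f}^\top Lh\ge c_f.$$

Use Proposition 6.3 to compute $\tilde h$ with $\|\tilde h-h\|_\infty\le\delta:=\eta/(3N^2)$. Set

$$\tilde\gamma=\mathbf 1_{S_f}^\top L\tilde h,\qquad Z_{ef}=\chi_e^\top\tilde h/\tilde\gamma.$$

By (9), $|\tilde\gamma-\gamma|\le N^2c_f\delta$. In particular, $\tilde\gamma\ge c_f/2$. Since $|\chi_e^\top h|\le1$ and $N\ge2$,

$$|Z_{ef}-(K^{-1})_{ef}|\le\frac{2\delta}{\tilde\gamma}+\frac{|\tilde\gamma-\gamma|}{\gamma\tilde\gamma}\le\frac{(4+2N^2)\delta}{c_f}\le\frac{\eta}{c_f}.\qquad∎$$

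When only $\alpha=\frac12$ is needed, each entry can be estimated from a polynomial range of weights. We can then replace Theorem 6.1 by [MRSV17, Theorem 3.1]. That theorem takes a connected undirected multigraph with Laplacian $L_0$ and a number $\delta>0$, with total input length $n$. It computes a symmetric $Y$ with $e^{-\delta}L_0^+\preceq Y\preceq e^{\delta}L_0^+$ in space $O(\log n\log\log(n/\delta))$.

**Proposition 6.5** (independent of [Ope26]). *Given an undirected graph with binary weights and an integer $1/\eta$ in unary, one can compute an $(\eta,\frac12)$-accurate matrix in space $O(\log n\log\log n)$.*

*Proof.* Since $K$ is symmetric, consider $e,f\in T$ with $c_f\le c_e$. If $c_f\le\eta^2c_e$, set $Z_{ef}=0$. This is accurate enough, because $|(K^{-1})_{ef}|\le1/c_e\le\eta/\sqrt{c_ec_f}$.

Otherwise $\eta^2/c_f\le\eta/\sqrt{c_ec_f}$, so error $\eta^2/c_f$ suffices. Let $M=N^2/\eta^2$, and give every edge $g$ the new conductance

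$$\bar c_g=\frac{c_f}{M}\cdot\min\big(\lceil Mc_g/c_f\rceil,\;M^2\big).$$

Note that $\bar c_e\ge\bar c_f=c_f$. The new Laplacian $\bar L$ has the same kernel as $L$, so $\bar L^+-L^+=\bar L^+(L-\bar L)L^+$. Therefore

$$\chi_e^\top(\bar L^+-L^+)\chi_f=\sum_g(c_g-\bar c_g)\,(\chi_e^\top\bar L^+\chi_g)\,(\chi_g^\top L^+\chi_f).$$

We bound the magnitude of each term using (8).

- If $c_g>Mc_f$, then $\bar c_g=Mc_f$, and the bound is $c_g\cdot\frac1{Mc_f}\cdot\frac1{c_g}$.
- Otherwise $|c_g-\bar c_g|\le c_f/M$, and the bound is $\frac{c_f}{M}\cdot\frac1{c_f}\cdot\frac1{c_f}$.

There are at most $N^2/2$ edges, so the sum has magnitude at most $\eta^2/(2c_f)$.

Now $(M/c_f)\bar L$ is the Laplacian of a multigraph with at most $N^2M^2$ edges. Apply the algorithm of [MRSV17] with $\delta=\eta^2/4$, and rescale its output to an approximation $Y$ of $\bar L^+$. By (8),

$$|\chi_e^\top(Y-\bar L^+)\chi_f|\le(\exp(\delta)-1)\sqrt{\chi_e^\top\bar L^+\chi_e\cdot\chi_f^\top\bar L^+\chi_f}\le\frac{\eta^2}{2c_f}.$$

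Set $Z_{ef}=Z_{fe}=\chi_e^\top Y\chi_f$. ∎

### 6.3 Increasing the precision

The sum in (10) is the upper right block of

$$\begin{pmatrix}E&I\\0&I\end{pmatrix}^{k}.$$

We evaluate this power exactly, using the register method of Ben-Or and Cleve [BC92].

**Lemma 6.6.** *Given a rational $m\times m$ matrix $Y$ with $m\ge2$ and a power of two $k$ in unary, with total input length $n$, one can compute $Y^k$ in space $O(\log n+\log m\cdot\log k)$.*

The proof is in Appendix B.

## 7 Proof of main result

*Proof of Theorem 3.1.* We have $N\le n$. Set $\eta=n^{-5}$, and let $k$ be the least power of two with $n^{k-5}\ge1/\epsilon$. Then

$$N^5(N^4\eta)^k\le n^{5-k}\le\epsilon,\qquad k\le2\big(5+\log_n(1/\epsilon)\big).$$

Since $\epsilon$ is part of the input, $k=O(n)$.

The matrices $C$, $K$ and $\Pi$ are computable in logspace. By Proposition 6.4, so are $Z$ and $E=I-ZK$. Lemma 6.6 evaluates the sum in (10) in space $O(\log n+\log N\log k)$. A constant number of matrix products then gives $\tilde L^+$.

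There are constantly many stages, each with polynomially long output, so the total space is (4). The matrix $Z$ is accurate for $\alpha=0,\frac12,1$ simultaneously. Theorem 4.4 therefore gives all three guarantees. ∎

*Proof of Theorem 1.1.* Find the connected components. The matrices $L$ and $L^+$ are block diagonal, and $b$ sums to zero on each component. Output $0$ at isolated vertices. Apply Theorem 3.1 to every other component, padding its description to length $n$. The squares of (1)–(3) add over the components. ∎

*Proof of Theorem 1.2.* Repeat these arguments with $\alpha=\frac12$, using Proposition 6.5 in place of Proposition 6.4. The space is

$$O(\log n\log\log n+\log N\log k)=O(\log n\log\log(n/\epsilon)).\qquad∎$$

## 8 Hardness

*Proof of Theorem 1.3(1).* A randomized logspace computation on a given input can be written, in logspace, as a directed graph with layers $V_0,\dots,V_\ell$ of size at most $m$. Every vertex outside the last layer has two arcs to the next layer. The last layer consists of an accepting vertex $a$ and a rejecting vertex $r$. The walk from a start vertex $s\in V_0$ reaches $a$ with a probability $p$ that is promised to satisfy $|2p-1|\ge1/3$.

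Let $M=100\ell m$. Replace each arc leaving $V_i$ by an undirected edge of weight $M^i$. Add a unit edge $\{a,r\}$, which makes the graph connected.

At a vertex of $V_i$ with $i<\ell$, the forward edges have total weight $2M^i$. The backward edges have total weight at most $2mM^{i-1}$. So a step goes backward with probability at most $m/M$, and a forward step is distributed as in the computation. Coupling the two walks shows that the hitting vector $h$ of $(\{a,r\},a)$ satisfies $|h(s)-p|\le1/100$.

Let $q$ be the number of vertices so far. Attach $q$ new leaves to each of $s$, $a$ and $r$. This does not change $h$ on the old vertices, and each leaf takes the value of its neighbor. By Proposition 2.2,

$$x^*=L^+\chi_{ar}=\Pi h/\gamma,\qquad \|x^*\|_2\le2\sqrt q/\gamma.$$

Suppose $x$ satisfies (1) with $\epsilon=1/100$. Let $\bar x_s,\bar x_a,\bar x_r$ be its averages over the three groups of leaves. By Cauchy–Schwarz, these are within $0.02/\gamma$ of $x^*(s),x^*(a),x^*(r)$, respectively.

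Thus $\gamma(2\bar x_s-\bar x_a-\bar x_r)$ is within $0.08$ of $2h(s)-1$, and hence within $0.1$ of $2p-1$. The sign of $2\bar x_s-\bar x_a-\bar x_r$ decides the input. ∎

*Proof of Theorem 1.3(2).* Let $\sigma(n)$ be the space used by the assumed solver. Let $H$ be a directed graph on $m$ vertices, with $m$ large and with a loop at every vertex. Set $n=m^7$ and $j=\min(m,k(n))$. We show how to count the $j$-step walks between any two vertices of $H$ in space $O(\sigma(n)+\log n)$.

Take $j+1$ copies of the vertex set. For each arc $(u,v)$, join $u$ in each copy to $v$ in the next copy by an undirected edge. Let $A$ be the adjacency matrix of this graph, whose degrees are at most $\Delta=2m$.

Fix $s$ in the first copy and $t$ in the last, and let $a_l=(A^l)_{st}\le\Delta^l$. Then $a_l=0$ for $l<j$, and $a_j$ is the count we want. Put

$$Q=16j\Delta^2,\qquad F(i)=\sum_{l\ge0}a_{j+l}\,(i/Q)^l\quad(0\le i\le j),$$

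so that $F(0)=a_j$.

For $1\le i\le j$, form a multigraph by repeating every edge $i$ times. Join every vertex to a new vertex $o$ by enough parallel edges to raise its degree to $Q$. This multigraph is connected and has $O(m^5)$ edges.

Let $x^*=L^+\chi_{to}$. On the old vertices, $x^*-x^*(o)\mathbf 1$ equals $(QI-iA)^{-1}\mathbf 1_t$. Hence $\|x^*\|_2\le1/(Q-j\Delta)\le1$, and

$$x^*(s)-x^*(o)=\frac1Q\sum_{l\ge0}a_l\,(i/Q)^l=\frac{i^j}{Q^{j+1}}F(i).$$

One call to the solver therefore gives $F(i)$ to within $2Q^{j+1}n^{-j}$.

The $j$th finite difference annihilates polynomials of degree less than $j$. So

$$\Big|\sum_{i=0}^j(-1)^i\binom ji F(i)\Big|\le2^j\sum_{l\ge j}\Delta^{j+l}(j/Q)^l\le2\Big(\frac{2j\Delta^2}{Q}\Big)^j\le\frac14.$$

Replacing $F(1),\dots,F(j)$ by their estimates changes the sum by at most $(2Q)^{j+1}n^{-j}$. This is at most $1/8$ for large $m$, because $Q\le64m^3$. Rounding now recovers the integer $F(0)=a_j$.

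We can thus compute the $j$th Boolean power of $H$ in space $O(\sigma(n)+\log n)$. Composing this map $\lceil\log m/\log j\rceil$ times gives the transitive closure. Since $\log j\ge\frac17\log k(n)$ and $k(n)\to\infty$, the total space is

$$O\Big((\sigma(n)+\log n)\,\frac{\log m}{\log j}\Big)=o(\log^2m).\qquad∎$$

The Eulerian hypothesis also matters. Approximating hitting probabilities in general directed graphs is $\mathbf{NL}$-hard [Gil77]. So Proposition 6.3 does not extend to them unless $\mathbf L=\mathbf{NL}$.

## 9 Corollaries

Known reductions [Gre96, CKP+16] extend the solver to diagonally dominant matrices. We check that they lose no factor depending on the entries.

**Corollary 9.1.** *Let $A$ be a rational matrix with $A_{ii}\ge\sum_{j\ne i}|A_{ij}|$ and $A_{ii}\ge\sum_{j\ne i}|A_{ji}|$ for all $i$. Let $b$ be a rational vector in its image. One can compute $x$ with*

$$\|x-A^+b\|_2\le\epsilon\|A^+b\|_2,\qquad\|Ax-b\|_2\le\epsilon\|b\|_2$$

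*in space (4), with the dimension of $A$ in place of $|V|$.*

*Proof.* Create vertices $i^+,i^-$ for each index $i$, and one more vertex $o$. For $i\ne j$, put weight $|A_{ij}|$ on the arcs $i^\pm\to j^\pm$ if $A_{ij}<0$, and on the arcs $i^\pm\to j^\mp$ if $A_{ij}>0$. Add arcs to and from $o$ so that $i^+$ and $i^-$ have indegree and outdegree $A_{ii}$. The resulting graph is Eulerian.

Let $J$ be the map $x\mapsto(x,-x,0)$. Then $J^\top J=2I$, $LJ=JA$ and $L^\top J=JA^\top$. The vector $JA^+b$ solves $Lz=Jb$ and lies in the image of $L^\top$, so it equals $L^+Jb$.

Let $z$ be the output of Theorem 1.1 on $Jb$, and set $x=J^\top z/2$. Then

$$x-A^+b=\tfrac12J^\top(z-L^+Jb),\qquad Ax-b=\tfrac12J^\top(Lz-Jb).$$

Both bounds follow because $J/\sqrt2$ is an isometry. ∎

**Corollary 9.2.** *For a connected Eulerian graph with binary weights, the following can be computed in space (4):*

1. *the probability that a walk from a given vertex reaches $u$ before $v$, to additive error $\epsilon$;*
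2. *the commute time between $u$ and $v$, to relative error $\epsilon$;*
3. *all expected hitting times of $v$, to within $\epsilon$ times the largest of them;*
4. *for undirected graphs, the weighted number of spanning trees, to relative error $\epsilon$.*

*Proof.* By Proposition 2.2, $\|L^+\chi_{uv}\|_2\le\sqrt N/\gamma$. A solution $x$ with relative error $\epsilon'$ therefore satisfies

$$\big|\gamma\,(x(p)-x(v))-h(p)\big|\le2\sqrt N\epsilon'\quad\text{for all }p.$$

Taking $p=u$ gives $\gamma$ to relative error $O(\sqrt N\epsilon')$. We then obtain $h$ to additive error $O(\sqrt N\epsilon')$.

Let $W=\sum_p d(p)$. The number $\gamma=(Lh)(u)$ is $d(u)$ times the probability that a walk from $u$ reaches $v$ before returning to $u$. The commute time is therefore $W/\gamma$ [AF02, Chapter 2].

The vector $H$ of expected hitting times of $v$ satisfies $LH=d-W\mathbf 1_v$ and $H(v)=0$. Solving this system gives $H$ to within $2\sqrt N\epsilon'\|H\|_\infty$ in every coordinate.

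By Kirchhoff's theorem, identifying $u$ and $v$ in an undirected graph divides the weighted number of spanning trees by $\gamma$. Identify the vertices one at a time in a fixed order. This expresses the number as a product of $N-1$ values of $\gamma$, which can be estimated separately.

In every case, $\epsilon'=\epsilon/\mathrm{poly}(N)$ suffices. ∎

Our last application concerns walks of exponential duration. Every irreducible reversible continuous-time chain has generator $-Q$, where $Q=\mathrm{diag}(\mu)^{-1}L$ for a connected undirected graph and a positive vector $\mu$.

**Corollary 9.3.** *Given $L$, $\mu$ and a time $t>0$ in binary, and an integer $1/\delta$ in unary, one can approximate every entry of $\exp(-tQ)$ to within $\delta$ in logspace.*

*Proof.* We use an inequality of Borwein and Erdélyi [BE96]. If $g(y)=a_0+\sum_{i=1}^N a_i\exp(\lambda_iy)$ with real $a_i$ and $\lambda_i$, then for $p<y<q$,

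$$|g'(y)|\le\frac{2N-1}{\min(y-p,\,q-y)}\,\max_{[p,q]}|g|.$$

The matrix $Q$ is similar to a symmetric matrix, so $g(y)=\exp(-yQ)(u,v)$ has this form. It lies in $[0,1]$ for $y\ge0$. Using the interval $[0,2y]$ gives $|g'(y)|\le4N/t$ for $y\ge t/2$. Hence

$$|g(y)-g(t)|\le4N|y-t|/t\quad\text{for all }y\ge0,$$

since for $y<t/2$ the right side exceeds $1$.

Let $k=(12N/\delta)^2$ and $R=(I+(t/k)Q)^{-1}$. Then $R^k(u,v)=\mathbb E[g(\tau)]$, where $\tau$ is a sum of $k$ independent exponential variables of mean $t/k$. Since $\tau$ has mean $t$ and variance $t^2/k$,

$$|R^k(u,v)-g(t)|\le4N/\sqrt k=\delta/3.$$

Attach to each vertex $v$ a new terminal $v'$, by an edge of weight $k\mu(v)/t$. On the old vertices, the hitting vector of $v'$ satisfies $(I+(t/k)Q)h=\mathbf 1_v$. It is therefore column $v$ of $R$.

By Proposition 6.3, estimate the entries of $R$ to within $\delta/(6Nk)$. Replace negative estimates by zero and normalize the rows. The resulting stochastic matrix $\tilde R$ differs from $R$ by at most $\delta/(3k)$ in the $\ell_1$ norm of each row. So $\tilde R^k$ is entrywise within $\delta/3$ of $R^k$. Finally, estimate $\tilde R^k$ to within $\delta/3$ by Corollary 6.2. ∎

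## Appendix A. Proof of Proposition 2.1

Sum the equality of indegree and outdegree over $S$, and cancel the arcs inside $S$. This gives (5).

The same equality gives $\sum_{u,v}w(u,v)x(u)^2=\sum_{u,v}w(u,v)x(v)^2$. Therefore

$$x^\top Lx=\sum_{u,v}w(u,v)\big(x(u)^2-x(u)x(v)\big)=\frac12\sum_{u,v}w(u,v)\big(x(u)-x(v)\big)^2,$$

which is (6).

For (7), we may subtract $t\mathbf 1$ from $x$ and assume $t=0$. Writing $d(p)$ as an indegree gives

$$\mathbf 1_S^\top Lx=\sum_{p\in S}\sum_{q\in V}\big[w(q,p)x(p)-w(p,q)x(q)\big].$$

The terms with $q\in S$ cancel in pairs. ∎

## Appendix B. Proof of Lemma 6.6

After clearing denominators, we may assume that $Y$ has integer entries. The entries of $Y^k$ have $\mathrm{poly}(n)$ bits. By Chinese remaindering [HAB02], it suffices to compute them modulo any given prime $p\le\mathrm{poly}(n)$.

Keep three registers $R_1,R_2,R_3$ with values in $\mathbb Z_p$. For $i\ne j$, we describe a recursive procedure that performs

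$$R_i\leftarrow R_i\pm(Y^{2^\ell})_{uv}R_j$$

and leaves the other two registers unchanged.

For $\ell=0$, this is done directly in space $O(\log n)$. For $\ell>0$, let $i'$ be the index of the third register. For each $z\in\{1,\dots,m\}$, write $a=(Y^{2^{\ell-1}})_{uz}$ and $a'=(Y^{2^{\ell-1}})_{zv}$, and make the four recursive calls

$$R_i\leftarrow R_i\mp aR_{i'},\qquad R_{i'}\leftarrow R_{i'}+a'R_j,\qquad R_i\leftarrow R_i\pm aR_{i'},\qquad R_{i'}\leftarrow R_{i'}-a'R_j.$$

Their net effect is $R_i\leftarrow R_i\pm aa'R_j$. Summing over $z$ gives the required update.

Each of the $\log_2k$ levels stores $u,v,z$ and a constant number of further bits. The registers, the prime and the level counter are shared among all levels. Starting from $R_i=0$ and $R_j=1$, we obtain $(Y^k)_{uv}\bmod p$ in space $O(\log n+\log m\log k)$. ∎
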